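\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\lam}{\lambda}

\title{A Short Proof of Spiro's Theorem on Spread Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spiro proved a threshold theorem for hypergraphs that are spread at several scales, unifying work of Frankston, Kahn, Narayanan, and Park with work of Kahn, Narayanan, and Park. We give a short, self-contained proof of it. The proof uses the independence of two events to show that each round of random sampling halves a simple potential in expectation. It also removes the uniformity hypothesis and makes the failure probability exponentially small.
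\end{abstract}

\section{Introduction}
A hypergraph $\cH$ on a finite set $V$ is a multiset of subsets of $V$, called edges. Edges are counted with multiplicity, and the empty set may be an edge. We call $\cH$ \textit{$r$-bounded} if no edge has more than $r$ vertices, and \textit{$r$-uniform} if every edge has $r$ vertices. A non-empty $\cH$ is \textit{$q$-spread} if each $A\sub V$ lies in at most $q^{|A|}|\cH|$ edges. By a subset of $V$ of size $x$ we mean one of size $\min\{\lfloor x\rfloor,|V|\}$.

Building on the work of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ} on sunflowers, Frankston, Kahn, Narayanan, and Park~\cite{FKNP} showed that a random set of size $O(q|V|\log r)$ is likely to contain an edge of a given $r$-bounded $q$-spread hypergraph. Kahn, Narayanan, and Park~\cite{KNP} removed the logarithm for the hypergraph of squares of Hamiltonian cycles. Spiro~\cite{Spiro} explained both results through the following condition.

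\begin{defn}[\cite{Spiro}]\label{def:spread}
Let $0<q\le 1$ and $\ell\ge 1$, and let $r_1>\cdots>r_\ell>r_{\ell+1}=1$ be integers. A non-empty $r_1$-bounded hypergraph $\cH$ is \textit{$(q;r_1,\ldots,r_\ell,1)$-spread} if
\[M_j(A):=|\{S\in\cH:|S\cap A|\ge j\}|\le q^j|\cH|\]
whenever $A$ is a subset of an edge and, for some $1\le i\le \ell$, we have $r_i\ge |A|\ge r_{i+1}$ and $j\ge r_{i+1}$.
\end{defn}

His main theorem replaces $\log r$ by the number of scales $\ell$.

\begin{thm}[\cite{Spiro}]\label{thm:Spiro}
For some absolute constant $K_0$ and all $C\ge K_0$, if $\cH$ is an $r_1$-uniform $(q;r_1,\ldots,r_\ell,1)$-spread hypergraph on $V$ and $W$ is a uniformly random subset of $V$ of size $C\ell q|V|$, then
\[\Pr[W\text{ contains an edge of }\cH]\ge 1-\frac{K_0}{C\ell}.\]
\end{thm}

The proof in \cite{Spiro} exposes $W$ in rounds. It counts the edges that fail to shrink in a round by separating pathological from non-pathological pairs, discards these edges, and conditions on few being lost. It then finishes with either a second moment argument or a lemma from \cite{FKNP}, depending on how the $r_i$ compare with $\log \ell$.

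Shorter arguments have since been found for $q$-spread hypergraphs. The closest to ours are the minimum fragment argument of Park and Pham~\cite{PP}, streamlined in \cite{PV,RaoStory,TV}, and the planting argument of Mossel, Niles-Weed, Sun, and Zadik~\cite{MNSZ}. These are not stated in the setting of Definition~\ref{def:spread}, though we expect that they can be adapted to it. The first encodes and counts minimal fragments and then accounts for the edges lost in each round. The second resamples an edge from a posterior distribution, and combines a truncated second moment with a lower tail bound for a likelihood ratio.

Our proof needs none of these steps. The counting is replaced by the observation that two events are independent. No edge is discarded, and all rounds, including the last, are treated alike. We obtain the following stronger statement.

\begin{thm}\label{thm:main}
Let $\cH$ be a $(q;r_1,\ldots,r_\ell,1)$-spread hypergraph on $V$, not necessarily uniform, and let $C\ge 8$. If $W$ is a uniformly random subset of $V$ of size $C\ell q|V|$, then
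\[\Pr[W\text{ contains an edge of }\cH]\ge 1-4\cdot 2^{\ell-C\ell/8}.\]
\end{thm}

For $C\ge 16$ the error term is at most $4\cdot 2^{-C\ell/16}\le 64/(C\ell)$, so Theorem~\ref{thm:Spiro} follows with $K_0=64$.

\section{Proof of Theorem~\ref{thm:main}}
As in \cite{ALWZ,FKNP,Spiro}, we repeatedly sample a set $W$ and replace each edge $S$ by part of an edge lying in $S\cup W$. We choose the \textit{first} such edge in a fixed order. This device comes from Razborov's proof of the switching lemma~\cite{Razborov}. It was used for decision lists by Lovett, Wu, and Zhang~\cite{LWZ}, and a canonical edge also serves to decode minimal fragments in \cite{PP,RaoStory}. The idea of following an average over all edges appears in \cite{MNSZ,RaoCoding}, and inequality \eqref{eq:key} below plays the role of the change of measure in \cite{MNSZ}.

\subsection{The Main Lemma}
Fix an ordering of the subsets of $V$ in which smaller sets come before larger ones, and let $\cH$ be $(q;r_1,\ldots,r_\ell,1)$-spread. Write $f(X)$ for the first edge of $\cH$ contained in $X$, leaving $f(X)$ undefined if there is none. For $W\sub V$ and $S\in \cH$, put
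\[S_W=S\cap f(S\cup W),\]
and let $\cH_W$ be the multiset $\{S_W:S\in\cH\}$. This hypergraph has two immediate properties.
\begin{itemize}
\item[(a)] $\cH_W$ is $(q;r_1,\ldots,r_\ell,1)$-spread. Indeed, each edge has been replaced by a subset of itself. So the number of edges is unchanged, no $M_j(A)$ has increased, and a subset of a new edge is a subset of an old one.
\item[(b)] If $X$ contains an edge $S_W$ of $\cH_W$, then $X\cup W$ contains the edge $f(S\cup W)$ of $\cH$.
\end{itemize}

To measure progress, define the \textit{level} $\lam(A)$ of a set $A$ to be the number of terms among $r_2,\ldots,r_{\ell+1}$ that are at most $|A|$. These terms are distinct positive integers and include $1$, so $\lam(A)\le\min\{\ell,|A|\}$, and only the empty set has level $0$. Our potential is
\[\Phi(\cH)=\frac{1}{|\cH|}\sum_{S\in\cH}\left(2^{\lam(S)}-1\right).\]
Note that $\Phi(\cH)<2^\ell$, and that $\Phi(\cH)\ge 1$ unless $\emptyset$ is an edge. We call a subset of $V$ \textit{$p$-random} if it includes each vertex independently with probability $p$.

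\begin{lem}\label{lem:main}
Let $\cH$ be $(q;r_1,\ldots,r_\ell,1)$-spread. If $W$ is $p$-random with $p=4q\le 1$, then
\[\E[\Phi(\cH_W)]\le \tfrac12\Phi(\cH).\]
\end{lem}
\begin{proof}
If $\emptyset$ is an edge, then every $S_W$ is empty and $\Phi(\cH_W)=0$. We may therefore assume that all edges are non-empty.

Let $S$ and $A$ be edges. The event $f(S\cup W)=A$ depends only on $W\sm S$, so it is independent of the event $S\cap A\sub W$. When both occur we have $A\sub W\sub S\cup W$, and so $A$ is also the first edge in $W$. Hence
\begin{equation}\label{eq:key}
p^{|S\cap A|}\Pr[f(S\cup W)=A]\le \Pr[f(W)=A].
\end{equation}

Say that $S$ is \textit{close to} $A$ if $\lam(S\cap A)=\lam(A)$. If $i\ge1$ is least with $|A|\ge r_{i+1}$, then $|A|\le r_i$, and $S$ is close to $A$ exactly when $|S\cap A|\ge r_{i+1}$. Thus Definition~\ref{def:spread} gives, for every edge $A$,
\begin{equation}\label{eq:spread}
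\frac1{|\cH|}\sum_{S\text{ close to }A}(2/p)^{|S\cap A|}\le\sum_{j\ge r_{i+1}}(2/p)^j\,\frac{M_j(A)}{|\cH|}\le \sum_{j\ge 1}(2q/p)^j=1.
\end{equation}

Now suppose that $f(S\cup W)=A$, so that $S_W=S\cap A$. Since $S$ is itself an edge in $S\cup W$, we have $|A|\le |S|$. If $S$ is not close to $A$, it follows that $\lam(S_W)<\lam(A)\le\lam(S)$. If it is close, we still have $\lam(S_W)\le\lam(S)$ and $\lam(S_W)\le|S\cap A|$. In both cases
\[2\cdot 2^{\lam(S_W)}\le 2^{\lam(S)}+2^{|S\cap A|}\,\mathbf{1}[S\text{ is close to }A].\]
Take expectations, apply \eqref{eq:key}, and average over $S\in\cH$. With $A$ ranging over the distinct edges, this gives
\[2\big(\E[\Phi(\cH_W)]+1\big)\le \big(\Phi(\cH)+1\big)+\sum_A\Pr[f(W)=A]\cdot\frac1{|\cH|}\sum_{S\text{ close to }A}(2/p)^{|S\cap A|}.\]
The events $f(W)=A$ are disjoint, so the last term is at most $1$ by \eqref{eq:spread}. The lemma follows.
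\end{proof}

\subsection{Putting the Rounds Together}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $C\ell q\ge 1$ then $W=V$ and we are done, so we may assume $p:=4q<1$. Let $m\ge 1$ be an integer, let $W_1,\ldots,W_m$ be independent $p$-random sets, and let $U$ be their union. Define $\cH_0=\cH$ and $\cH_t=(\cH_{t-1})_{W_t}$ for $1\le t\le m$.

By (a), Lemma~\ref{lem:main} applies to $\cH_{t-1}$ and $W_t$ for every outcome of the earlier rounds, so $\E[\Phi(\cH_m)]\le 2^{\ell-m}$. If $\emptyset$ is an edge of $\cH_m$, then $m$ applications of (b) show that $U$ contains an edge of $\cH$. Therefore
\begin{equation}\label{eq:binomial}
\Pr[U\text{ contains no edge of }\cH]\le\Pr[\Phi(\cH_m)\ge 1]\le 2^{\ell-m}.
\end{equation}

To pass from $U$ to $W$, take $m=\lfloor C\ell/8\rfloor$. Then $\E|U|\le mp|V|\le \frac12C\ell q|V|$, so Markov's inequality gives $|U|\le |W|$ with probability at least $\frac12$. Conditional on having any given size $k\le|W|$, the set $U$ is distributed as a random $k$-subset of $W$, and so is at least as likely as $W$ to contain no edge. Hence
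\[\Pr[W\text{ contains no edge of }\cH]\le 2\Pr[U\text{ contains no edge of }\cH]\le 2^{\ell-m+1}\le 4\cdot 2^{\ell-C\ell/8}.\qedhere\]
\end{proof}

\section{Concluding Remarks}
Spiro \cite[Theorem 3.1]{Spiro} sketches a non-uniform version of Theorem~\ref{thm:Spiro} under additional assumptions on the $r_i$. Theorem~\ref{thm:main} shows that these assumptions are unnecessary. We have not treated his further variant in which $q$ depends on the scale.

The theorem of \cite{FKNP} also follows, with explicit constants. Let $\cH$ be $q$-spread and $r$-bounded with $r\ge2$, and put $\ell=\lceil\log_2 r\rceil$. Let $t$ be a positive integer with $\alpha:=16q(\ell+t)\le 1$. As observed in \cite{Spiro}, for $|A|\le 2j$ we have
\[M_j(A)\le\binom{|A|}{j}q^j|\cH|\le(4q)^j|\cH|,\]
so $\cH$ is $(4q;2^\ell,\ldots,2,1)$-spread. By \eqref{eq:binomial} with $m=\ell+t$, an $\alpha$-random set contains an edge with probability at least $1-2^{-t}$. This rate of decay was already known for $q$-spread hypergraphs up to the constant; see Rao~\cite{RaoCoding} and Bell~\cite{Bell}.

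Finally, the failure probability $2^{-\Omega(C\ell)}$ in Theorem~\ref{thm:main} is best possible apart from the constant in the exponent. Let $\cH$ consist of $s\ge 2C\ell$ distinct singletons in a set of $n\ge 4s$ vertices. This hypergraph is $(1/s;r_1,\ldots,r_\ell,1)$-spread for every choice of the $r_i$. Drawing the at most $C\ell n/s\le n/2$ vertices of $W$ one at a time, we see that $W$ misses all the singletons with probability at least $(1-2s/n)^{C\ell n/s}\ge 2^{-4C\ell}$.

\end{document}
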